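\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\Ginf}{\mathcal G^\infty}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\partial}

\begin{document}

\title{Characteristic sets and solvability for operators of principal type
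with Colombeau coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for microlocal regularity and for
microlocal solvability of differential operators with variable Colombeau
coefficients. The order and the dimension are arbitrary, and the lower order
terms may be as large as any power of $1/\eps$. The full symbol is assumed to be
of principal type. The conditions are logarithmic forms of the conditions of
Nirenberg and Treves, expressed through a weight computed from the complex
bicharacteristics of the full symbol. They determine the smallest set for which
noncharacteristic regularity holds. This is proved under slow scale localization
for $\Ginf$-coefficients, and for the usual generalized wave front set for
analytic singular perturbations. For dissipative operators of the latter kind,
$\Ginf$-hypoellipticity is equivalent to superlogarithmic damping along every
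bicharacteristic arc.
\end{abstract}

\section{Introduction}

This paper deals with two questions about an operator
\[
   P(x,D)=\sum_{|\gamma|\le m}a_\gamma(x)D^\gamma
\]
on an open set $\Omega\subset\R^n$ whose coefficients are variable generalized
functions in the sense of Colombeau. Which directions are characteristic for
$P$? When can the equation $Pu=f$ be solved?

For smooth coefficients one has $\WF(u)\subset\WF(Pu)\cup\Char(P)$, where
$\Char(P)$ is the zero set of the principal symbol. For operators of principal
type the finer questions are settled too. Solvability and hypoellipticity are
decided by the imaginary part of the principal symbol along the bicharacteristics
of its real part, through the conditions (P), ($\Psi$) and (Q)
\cite{NT,Treves,Dencker}.

In the Colombeau algebra $\G(\Omega)$, regularity is measured by the subalgebra
$\Ginf(\Omega)$ and by the wave front set $\WF_g$. H\"ormann and Oberguggenberger
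\cite{HO} showed that lower order terms can destroy elliptic regularity. In
\cite[Section 6]{HO} they posed the problem of finding a notion of characteristic
set which accounts for this. Sufficient conditions for regularity were then
obtained in \cite{HOP,GGO,GH}, and for local solvability in \cite{Garetto09}. The
regularity conditions are pointwise lower bounds for the symbol. The necessary
conditions in \cite{HO,Garetto06,Garetto07} concern constant coefficients.

With variable coefficients, the zeros of the full symbol do not decide the
matter. The symbol of $-\eps^2\Delta-1+i|x|^2$ has real zeros of size $1/\eps$,
and yet this operator is $\Ginf$-hypoelliptic. The symbol of
$-\eps^2\Delta-1+i\eps$ has no real zeros, and this operator is not
(Example \ref{helm}).

We solve the problem for operators whose \emph{full} symbol is of principal type.
Near each frequency between two negative powers of $\eps$, we attach to the
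symbol a real function $\psi(t,w)$, $t\in\R$, $w\in\C^{n-1}$. It measures, in
units comparable to $\log(1/\eps)$, the attenuation along the complex
bicharacteristic labelled by $w$. Our main result, Theorem \ref{main}, says the
following.
\begin{itemize}
\item[(a)] $P$ is microlocally solvable if and only if, up to bounded errors,
$\psi$ is quasiconvex in $t$ and $\min_t\psi$ is plurisubharmonic in $w$.
\item[(b)] The adjoint $P^*$ is microhypoelliptic if and only if these two
conditions hold in a strict form.
\item[(c)] $P$ is both microlocally solvable and microhypoelliptic if and only if
$\psi$ is monotone in $t$ up to a bounded error, with oscillation tending to
infinity on every interval.
\end{itemize}
From (b) we obtain a characteristic set which cannot be made smaller. For
$\Ginf$-coefficients this holds with respect to slow scale neighborhoods in phase
space (Theorem \ref{charsc}). For uniformly analytic coefficients it holds with
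respect to $\WF_g$ itself, provided no limit symbol vanishes on a whole ray
(Theorem \ref{charg}). In the dissipative analytic case, we characterize
$\Ginf$-hypoellipticity in the original sense of \cite{HO} by integrals along
real bicharacteristics (Theorem \ref{diss}). We do not treat multiple
characteristics, and our existence results are microlocal.

The method has its origin in analytic microlocal analysis. Suzuki \cite{Suzuki}
showed that the solvability of $\d u/\d z_1=f$ in a pseudoconvex domain depends
on the connectedness of the fibers and on the pseudoconvexity of the space of
fibers. Tr\'epreau \cite{Trepreau82} related this to condition ($\Psi$). The
reduction to $\d/\d z_1$ by an FBI transform is due to Sj\"ostrand
\cite[Section 7]{Sj82}. The use of plurisubharmonic minorants to prove analytic
hypoellipticity goes back to Kashiwara, see \cite{Trepreau84,HZ}. These works
concern a fixed principal symbol and exponential asymptotics. Polynomial
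resolvent bounds under nontrapping or finite type hypotheses were proved in
\cite{DSZ,Sj09}, where logarithmic thresholds already appear. Here the symbol
depends on $\eps$ in an arbitrary way, no finite type is assumed, and the
conditions are necessary as well as sufficient. For the necessity we build
solutions of the homogeneous equation by extension and division, in the spirit of
Demailly's approximation theorem \cite{Demailly}.

The paper is organized as follows. Section 2 fixes the notation and describes the
localization. Section 3 introduces the conditions and states the main theorem,
and Section 4 gives examples. Section 5 contains the normal form. Solvability is
treated in Section 6 and regularity in Section 7. The characteristic set is the
subject of Section 8.

\section{Colombeau algebras and windows}

We work with the special Colombeau algebra, as in \cite{HO}. Thus $\G(\Omega)$
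consists of the nets $(u_\eps)_{\eps\in(0,1]}$ of smooth functions, each
derivative of which is locally $O(\eps^{-N})$ for some $N$, modulo the nets whose
derivatives are locally $O(\eps^N)$ for all $N$. One has $u\in\Ginf(\Omega)$ if,
on each compact set, one $N$ serves for all derivatives. A net $(s_\eps)$ is of
\emph{slow scale} if $s_\eps^k=O(1/\eps)$ for every $k$. A point $(x_0,\xi_0)$
lies outside $\WF_g(u)$ if, for some cut-off $\chi$ at $x_0$ and some $N$,
\begin{equation}\label{wfg}
 |\widehat{\chi u_\eps}(\xi)|=O\big(\eps^{-N}(1+|\xi|)^{-l}\big)
 \quad\text{for all } l
\end{equation}
in a conic neighborhood of $\xi_0$. The operator $P$ is
\emph{$\Ginf$-hypoelliptic} if $Pu\in\Ginf$ implies $u\in\Ginf$ on every open
subset of $\Omega$.

The following localization is related to the slow scale neighborhoods of
Vernaeve \cite{Vernaeve}, but it also records the size of the frequency.

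\begin{defn}
A \emph{fast covector} is a sequence $(\eps_\nu,x_\nu,\xi_\nu)$ such that
$\eps_\nu$ decreases strictly to $0$,
$\eps_\nu^{-1/N}\le|\xi_\nu|\le\eps_\nu^{-N}$ for some $N$, and
$(x_\nu,\xi_\nu/|\xi_\nu|)$ converges to a \emph{base point}
$(x_\infty,\xi_\infty)\in\Omega\times S^{n-1}$. A \emph{window} is a fast
covector together with radii $0<\varrho_\nu\le1/4$ such that $1/\varrho_\nu$ is
of slow scale and the balls $|x-x_\nu|\le2\varrho_\nu$ lie in a compact subset of
$\Omega$. It lies \emph{over} a cone $\Gamma$ if its base point belongs to
$\Gamma$.
\end{defn}

We mostly omit the index $\nu$. Limits refer to $\nu\to\infty$, estimates are
meant for large $\nu$, and constants do not depend on $\nu$. Given a window and
$u\in\G(\Omega)$, put
\[
 h=\frac1{\varrho^2|\xi_\nu|},\qquad \ell=\log\frac1h,\qquad
 u^\sharp(y)=\chi(y)\,e^{-i\varrho y\cdot\xi_\nu}\,u_{\eps_\nu}(x_\nu+\varrho y),
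\]
where $\chi$ is a test function in the unit ball, equal to $1$ for $|y|\le1/2$.
Then $h$ lies between two positive powers of $\eps$. A sequence is
\emph{moderate} if it is $O(h^{-N})$ for some $N$, and \emph{negligible} if it is
$O(h^N)$ for all $N$.

We recall some semiclassical notions \cite{Zworski}. A \emph{wave packet} at
$\rho=(y_0,\eta_0)\in\R^{2n}$ is a function
\[
  h^{-n/4}e^{i\eta_0\cdot(y-y_0)/h}\,g\big((y-y_0)/\sqrt h\big),
\]
with $g$ in a bounded subset of $\mathcal S(\R^n)$. We write $e_\rho$ when
$g(y)=e^{-|y|^2/2}$. Wave packets at $\rho$ and $\rho'$ have scalar product
$O((1+|\rho-\rho'|/\sqrt h)^{-N})$ for all $N$. A moderate sequence $v$ in
$L^2(\R^n)$ is said to be $O(h^M)$ in an open set $V\subset\R^{2n}$ if
$\langle v,e_\rho\rangle=O(h^M)$ locally uniformly in $V$. Since
$v=c_nh^{-n}\int\langle v,e_\rho\rangle e_\rho\,d\rho$, the same bound then holds
for all wave packets. The complement of the largest open set in which $v$ is
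negligible is $\WF(v)$. We freely use the calculus of the operators
$\Op(\theta)=\theta(y,hD)$, $\theta\in C_c^\infty(\R^{2n})$. We call $u$
\emph{regular in the window} if $0\notin\WF(u^\sharp)$.

\begin{lemma}\label{windows}
(i) If the base point of a window is not in $\WF_g(u)$, then $u$ is regular in
the window.

(ii) If $\WF_g(u)$ meets an open cone $\Gamma$, there is a fast covector over
$\Gamma$ such that $u$ is not regular in any window at any of its subsequences.
\end{lemma}
\begin{proof}
Part (i) follows from (\ref{wfg}) and Parseval's formula. For (ii) we may assume
that $u$ has compact support. Put
\[
 G_\eps(x,\xi)=\int u_\eps(x')\,e^{-ix'\cdot\xi-|\xi||x-x'|^2/2}\,dx'.
\]
Rapid decrease of this transform in a conic neighborhood of $(x_0,\xi_0)$ implies
rapid decrease of a localized Fourier transform near $\xi_0$
\cite[Theorem 3.22]{Folland}. The estimates are linear and otherwise involve only
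$\|u_\eps\|_{L^2}$, so they carry over to bounds of the form (\ref{wfg}).

Fix $l$. For $|\xi|\le\eps^{-1/l}$, the transform $G_\eps$ obeys such a bound
trivially, with $N$ independent of $l$. For $|\xi|\ge\eps^{-N_l}$ with $N_l$
large, it does so because the derivatives of order $l+1$ of $u_\eps$ are
moderate. If $\WF_g(u)$ meets $\Gamma$, the bound must therefore fail in between.
Hence $|G_{\eps_\nu}(x_\nu,\xi_\nu)|\ge\eps_\nu^M$ for some $M$ and some fast
covector over $\Gamma$. In any window at this covector,
$|\langle u^\sharp,e_0\rangle|$ equals
$h^{-n/4}\varrho^{-n}|G_{\eps_\nu}(x_\nu,\xi_\nu)|$ up to a negligible error.
\end{proof}

\begin{rem}\label{back}
Let $v$ be moderate in $L^2$ and let $\theta$ be supported near $0$. All
derivatives of $\chi\Op(\theta)v$ are moderate. Undoing the change of variables,
and putting $u_\eps=0$ for $\eps\notin\{\eps_\nu\}$, we obtain a compactly
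supported $u\in\G(\Omega)$ such that $u^\sharp-\Op(\theta)v$ is negligible. If
$\varrho$ is constant, then $\WF_g(u)$ is the cone generated by the points
$(x_\infty+\varrho y,\xi_\infty+\varrho\eta)$ with $(y,\eta)\in\WF(u^\sharp)$.
The same holds for $Pu$.
\end{rem}

\section{Notions of principal type in the Colombeau setting}

From now on $P$ has coefficients in $\Ginf(\Omega)$, and $P_\eps(x,\xi)$
represents its full symbol.

\begin{defn}
$P$ is of \emph{principal type} if, along every fast covector, the quantity
\[
   W=|P_\eps|+|\nabla_xP_\eps|+|\xi|\,|\nabla_\xi P_\eps|
\]
is bounded below by a power of $\eps$, and for each $k$ the sequence
\[
  d_k=\max_{|\alpha+\beta|\le k}|\xi|^{|\alpha|}\,
  |\d_\xi^\alpha\d_x^\beta P_\eps|\,/\,W
\]
is of slow scale.
\end{defn}

\begin{defn}
A window is \emph{admissible} for $P$ if there are numbers $\mu$, with $\mu$ and
$1/\mu$ moderate, and polynomials $p(y,\eta)$ of degree at most $m$ in $\eta$,
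such that
\begin{itemize}
\item[(i)] the coefficients of
$\mu^{-1}P_{\eps_\nu}(x_\nu+\varrho y,\xi_\nu+\varrho|\xi_\nu|\eta)-p(y,\eta)$
are negligible for $|y|\le1$, with all derivatives;
\item[(ii)] the coefficients of $p$ are holomorphic and converge uniformly in a
fixed complex neighborhood of $|y|\le1$;
\item[(iii)] the \emph{limit symbol} $p_0=\lim p$ satisfies
$|p_0(0)|+|dp_0(0)|\ne0$.
\end{itemize}
An admissible window is \emph{characteristic} if $p_0(0)=0$. We say that $P$ is
\emph{uniformly of principal type} if every fast covector has a subsequence which
carries an admissible window of constant radius.
\end{defn}

If the radius may shrink, analyticity is no restriction.

\begin{lemma}\label{adm}
Let $P$ be of principal type. Every window becomes admissible after decreasing
its radii and passing to a subsequence.
\end{lemma}
\begin{proof}
Let $J=J_\nu$ tend to infinity so slowly that $\eps^{1/J}\to0$, that
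$d_{J+m}\le\eps^{-1/J}$, and that the derivatives of order at most $J+1$ of the
coefficients are bounded by $\eps^{-N}$ near $x_\infty$. The $\Ginf$-property
allows a fixed $N$ here. Replace $\varrho$ by $\min(\varrho,\eps^{1/\sqrt J})$,
whose inverse is still of slow scale, and put
\[
  \mu=|P_\eps|+\varrho|\nabla_xP_\eps|+\varrho|\xi||\nabla_\xi P_\eps|
  \ge\varrho W .
\]
Define $p$ by replacing each coefficient of $P_\eps$ with its Taylor polynomial
of degree $J$ at $x_\nu$. All $y$-derivatives of the remainders are
$O(\eps^{-N}\varrho^{J+1})$, which gives (i). For $|\alpha+\beta|\ge2$, the
coefficient of $y^\beta\eta^\alpha$ in $p$ is at most
$\varrho\,d_{J+m}/\alpha!\beta!$, and $\varrho\,d_{J+m}\to0$. So a subsequence of
$p$ converges to a nonzero affine function.
\end{proof}

In an admissible window, $(Pu)^\sharp=\mu\,p(y,hD)u^\sharp$ near $y=0$, up to a
negligible error. Let $\PP$ be the bounded operator on $L^2$ obtained by cutting
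off the symbol $p$ outside a neighborhood of $0\in\R^{2n}$. The formal adjoint
$P^*$ is represented near $0$ by $\PP^*$, whose symbol is $\bar p+O(h)$.

\begin{defn}
$P$ is \emph{solvable in the window} if there is a neighborhood $V$ of $0$ such
that for every moderate $f$ there is a moderate $v$ with
$\WF(\PP v-f)\cap V=\emptyset$. It is \emph{hypoelliptic in the window} if there
is a neighborhood $V$ of $0$ such that $\WF(v)\cap V\subset\WF(\PP v)$ for every
moderate $v$.
\end{defn}

Both properties pass to subsequences. Both hold if $p_0(0)\ne0$, by ellipticity.

We now fix a characteristic window and construct its weight. Write the points of
$\C^n$ as $z=(\zeta,w)$, with $\zeta=t+is\in\C$ and $w\in\C^{n-1}$. Consider a
convergent sequence of holomorphic functions $\vphi(z,y)$ near $0\in\C^{2n}$
which solve
\begin{equation}\label{eik}
   \vphi_\zeta=\omega\,p(y,-\vphi_y)
\end{equation}
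for some constant $\omega$ of modulus one. Suppose that the limit satisfies
$\vphi_y=0$, $\Im\vphi_{yy}>0$ and $\det\vphi_{zy}\ne0$ at the origin. Let
$\Phi(z)$ be the maximum of $-\Im\vphi(z,y)$ over small real $y$, attained at
$y(z)$, and put
\[
   \kappa(z)=\big(y(z),-\vphi_y(z,y(z))\big)\in\R^{2n}.
\]
Near the origin, $\Phi$ is strictly plurisubharmonic and $\kappa$ is a
diffeomorphism \cite[Section 7]{Sj82}. Both converge with all derivatives, and
their limits have the same properties. We write $\kappa_0=\lim\kappa$.
Differentiating the maximum gives $\frac2i\Phi_z=\vphi_z$, so that
\begin{equation}\label{grad}
   \omega\,p(\kappa(z))=-\Phi_s(z)-i\Phi_t(z).
\end{equation}
We call $\vphi$ an \emph{adapted phase} if, in addition, $d\Phi_s(0)$ tends to a
positive multiple of $ds$.

\begin{lemma}\label{phase}
Adapted phases exist. If $dp_0(0)$ is real, one may take $\omega=1$.
\end{lemma}
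\begin{proof}
Choose $\lambda>0$ with $b_0=\d_yp_0(0)-i\lambda\,\d_\eta p_0(0)\ne0$, and
complete $b_0$ to a basis $b_0,\dots,b_{n-1}$ of $\C^n$. Solve (\ref{eik}) with
$\omega=1$ by the method of characteristics, starting from
\[
   \vphi|_{\zeta=0}=\tfrac i2\lambda\,y\cdot y+\sum_{j\ge1} w_j\,b_j\cdot y .
\]
The rows of $\vphi_{zy}(0)$ tend to $b_0,\dots,b_{n-1}$. The remaining conditions
concern the limit of $\Phi$ at $0$. Since $\Phi_{tt}+\Phi_{ss}>0$, a rotation of
$\zeta$ gives $\Phi_{st}=0$ and $\Phi_{ss}>0$. It changes only $\omega$ in
(\ref{eik}). If $dp_0(0)$ is real, then $d\Phi_t=0$ by (\ref{grad}) and no
rotation is needed. Finally replace $\zeta$ by $\zeta+Lw$ with $L$ complex
linear. This preserves (\ref{eik}). Since $\Im L$ can be any real linear form, it
can be used to remove the dependence of $d\Phi_s(0)$ on $w$.
\end{proof}

Fix an adapted phase. Put
\[
  B_r=\{|t|<r,\ |s|<r,\ |w|<r\},\qquad K_r=\{|t|\le r,\ |w|\le r\}.
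\]
We always take $r\le r_0$, where $r_0$ is so small that the local statements made
here and in Section 5 hold in $B=B_{10r_0}$. The function $\Phi$ is uniformly
convex in $s$. It attains its minimum on a hypersurface $s=\sigma(t,w)$, the
\emph{valley}, with $\sigma(0)\to0$ and $|d\sigma|\le1/10$. Define
\[
   \Psi(t,w)=\min_s\Phi(t+is,w),\qquad \psi=\frac{\Psi}{h\ell},
\]
so that $e^{\Psi/h}=h^{-\psi}$. Since $d\sigma(0)\to0$, the functions
$\Psi(t,\cdot)$ are uniformly strictly plurisubharmonic.

We call $\psi$ the \emph{weight} of $p$. By (\ref{grad}), $\kappa$ maps the
valley onto the hypersurface $\Re\omega p=0$, and there
\begin{equation}\label{psit}
   \d_t\psi=-\frac{\Im\omega p}{h\log(1/h)} .
\end{equation}
Differences of $\psi$ in $t$ are thus integrals of the imaginary part of the
symbol along the curves $w=\text{const}$.

\begin{defn}
Fix $r$ and put $\psi_*(w)=\min_{|t|\le r}\psi(t,w)$. In the following conditions
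all points lie in $K_r$, and plurisubharmonic functions are defined on $|w|<r$.
\begin{itemize}
\item[($\Psi$1)] There is $C$ such that
$\psi(t,w)\le\max(\psi(t_1,w),\psi(t_2,w))+C$ for $t_1\le t\le t_2$.
\item[($\Psi$2)] There are $C$ and plurisubharmonic functions $\phi$ with
$|\psi_*-\phi|\le C$.
\item[(Q1)] For each $\delta>0$, the oscillation of $\psi(\cdot,w)$ on intervals
of length $\delta$ tends to infinity, uniformly in $w$ and in the interval.
\item[(Q2)] For all $\delta,M>0$ there is $C$ with the following property. If
$(t_0,w_0)\in K_{r/2}$ and $\psi(t_0,w_0)=\psi_*(w_0)$, there is a
plurisubharmonic $\phi\le\psi_*+C$ such that $\phi(w_0)=\psi_*(w_0)$ and
\[
  \phi(w)\le\psi(t,w)-M\quad\text{when }|(t,w)-(t_0,w_0)|\ge\delta .
\]
\item[(P)] There are $C$ and a sign, which may depend on $\nu$, such that
$\pm(\psi(t_2,w)-\psi(t_1,w))\ge-C$ for $t_1\le t_2$.
\end{itemize}
\end{defn}

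\begin{thm}\label{main}
Consider a characteristic window and the weight $\psi$ of $p$, formed with any
adapted phase.
\begin{itemize}
\item[(a)] $P$ is solvable in the window if and only if ($\Psi$1) and ($\Psi$2)
hold for some $r$.
\item[(b)] $P^*$ is hypoelliptic in the window if and only if ($\Psi$1),
($\Psi$2), (Q1) and (Q2) hold for some $r$.
\item[(c)] The following are equivalent: $P$ is solvable and hypoelliptic in the
window; $P$ and $P^*$ are hypoelliptic in the window; (P) and (Q1) hold for some
$r$.
\end{itemize}
In each case the conditions then hold for all sufficiently small $r$.
\end{thm}

The proof occupies Sections 5--7. It applies, with the same $\psi$, to
$(p+hq)(y,hD)$ whenever $q$ has bounded holomorphic coefficients. In particular,
$P$ itself is hypoelliptic in the window if and only if the weight of $\bar p$
satisfies the conditions in (b).

\section{Examples}

\begin{ex}\label{classes}
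The WH-elliptic operators of \cite{HO} with slow scale radius are of principal
type. So is every operator with slow scale coefficients whose principal part
satisfies $|P_{m,\eps}|+|\nabla_\xi P_{m,\eps}|\ge1/s_\eps$ for $|\xi|=1$, with
$s_\eps$ of slow scale. This includes wave operators whose speed is a slow scale
regularization of a discontinuous function with positive upper and lower bounds.

Let $a(x,\xi)$ be a polynomial in $\xi$ with real analytic coefficients and
elliptic leading part $a_m$. Assume that $a(x,0)\ne0$, and that $da\ne0$ where
$a=0$. Then $a(x,\eps D)$ is uniformly of principal type. Its limit symbols arise
from $a(x,0)$, from $a(x,\lambda\xi)$ with $\lambda>0$, and from $a_m(x,\xi)$.
None of them vanishes on a whole ray. All this persists if we add to the
coefficients of $a$ any nets which tend to zero in a fixed complex neighborhood.
\end{ex}

\begin{ex}\label{helm}
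Let $P=-\eps^2\Delta-1+i(b(x)+d_\eps)$, with $b\ge0$ real analytic and
$0\le d_\eps\le1$. In a characteristic window $\eps|\xi_\nu|\to1$, and the
bicharacteristics of the real part are straight lines. By Theorem \ref{diss}, $P$
is $\Ginf$-hypoelliptic if and only if $b$ vanishes on no line segment or
$d_\eps/(\eps\log(1/\eps))\to\infty$.
\end{ex}

\begin{ex}
Let $P=\eps D-1+i(x^2-d_\eps)$ on $\R$, with $0\le d_\eps\to0$. By (\ref{psit}),
the weight is decreasing except over $|x|<\sqrt{d_\eps}$. There it rises by an
amount comparable to $d_\eps^{3/2}/(\eps\log(1/\eps))$. In windows of constant
radius (Q1) holds, while ($\Psi$1) and (P) both mean that this amount is bounded.
The same is true for $\bar p$. By Theorem \ref{charg}, $\WF_g(u)=\WF_g(Pu)$ for
all $u$ if and only if
\[
   d_\eps=O\big((\eps\log(1/\eps))^{2/3}\big).
\]
This is the scale found for resolvents by Bordeaux Montrieux and Sj\"ostrand, see
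\cite{Sj09}.
\end{ex}

\begin{ex}
In general, the curves $w=\text{const}$ cannot be replaced by the
bicharacteristics of the real part. Put $L=\log(1/\eps)$ and
$\theta=ix_1/\eps+L\cos(\sqrt L\,x_2)$. The operator
\[
  P=e^{\theta}(D_1+iD_2)e^{-\theta}
   =D_1-\frac1\eps+L^{3/2}\sin(\sqrt L\,x_2)+iD_2
\]
is solvable, since $e^{\pm\theta}$ are moderate. Its windows of constant radius
at $x_\nu=0$, $\xi_\nu=(1/\eps,0)$ are characteristic, so they satisfy ($\Psi$1).
Yet along the bicharacteristics of $\Re P_\eps$ through $x_2=0$ and
$x_2=\pi/\sqrt L$, the function $L^{-1}\int_0^\tau\Im P_\eps$ equals
$-L\tau^2/2$ and $L\tau^2/2$, respectively. The analogue of ($\Psi$1) along these
curves fails for either sign.
\end{ex}

\section{Reduction to a normal form}

For a function $v$ on a subset of $B$, write $[v]=|v|e^{-\Phi/h}$. Let $\HH(Z)$
be the space of sequences of holomorphic functions on $Z$ for which $\sup_Z[v]$
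is moderate. The function $\Phi/h$ varies by $O(1)$ on balls of radius $h$. Hence
weighted $L^2$-bounds, pointwise bounds and bounds for derivatives of holomorphic
functions can be exchanged. The cost is a fixed power of $h$ and a slightly
smaller domain.

The next proposition is a version of \cite[Theorem 7.9]{Sj82}. We include a
proof, since we need it for sequences of symbols and with polynomial bounds.

\begin{prop}\label{normal}
There are linear maps $T$, taking moderate sequences in $L^2(\R^n)$ to $\HH(B)$,
such that for every open $Z\subset B$ the following holds.
\begin{itemize}
\item[(i)] $[\d_\zeta Tu-(i\omega/h)T\PP u]$ is negligible.
\item[(ii)] $[Tu]=O(h^M)$ locally uniformly in $Z$ if and only if $u=O(h^M)$ in
$\kappa_0(Z)$.
\item[(iii)] If $v\in\HH(Z)$, there is a moderate $u$ such that $[Tu-v]$ is
negligible on compact subsets of $Z$.
\end{itemize}
\end{prop}
\begin{proof}
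With a cut-off $\chi_1$ near $0$, put
\[
  Tu(z)=h^{-n/4}\int e^{i\vphi(z,y)/h}a(z,y)\chi_1(y)u(y)\,dy .
\]
By (\ref{eik}), conjugating $hD_\zeta-\omega\,{}^tp(y,hD)$ with $e^{i\vphi/h}$
gives a finite sum $hL_1+h^2L_2+\cdots$ of operators with bounded holomorphic
coefficients. Here $L_1$ is of first order and transversal to $\zeta=0$. A term
$hq$ added to $p$ does not affect this. Solve the transport equations along the
integral curves of $L_1$, on a fixed domain, with $a_0=1$ at $\zeta=0$. Let
$a=\sum_{j\le J}h^ja_j$, where $J\to\infty$ so slowly that $a-a_0\to0$ and the
error is negligible. Then
\[
   Tu(z)\,e^{-\Phi(z)/h}=\langle u,k_z\rangle,
\]
where $k_z$ is a wave packet at $\kappa(z)$. This proves (i) and the ``if'' part
of (ii).

For the rest we rescale. Given points $z_\nu\in B$, substitute
$z=z_\nu+\sqrt h\,X$ and $y=y(z_\nu)+\sqrt h\,Y$. Remove from the kernel the
holomorphic factor $e^{i\vphi(z,y(z_\nu))/h}$ and the unimodular factor which
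comes from the term linear in $Y$. Along a subsequence, the kernel then converges
in $\mathcal S$, locally uniformly in $X$, to a nonzero multiple of
$e^{i\vphi_2}$, where $\vphi_2=X\cdot\vphi_{zy}Y+\frac12Y\cdot\vphi_{yy}Y$. The
limit operator $T_2$ is a Bargmann transform with a quadratic weight $\Phi_2$
\cite[Chapter 13]{Zworski}. It is injective on $\mathcal S'$. Moreover
$T_2T_2^*=\lambda\Pi$, where $\lambda>0$ and $\Pi$ is the Bergman projection,
whose Gaussian kernel reproduces all entire functions bounded by $e^{\Phi_2}$. If
$B$ is small, there is $c>0$ such that $|c\lambda-1|\le1/4$ for all these limits.

To finish (ii), let $U(\rho)=|\langle u,e_\rho\rangle|$. Suppose that
$h^{-M}U(\rho_\nu)\to\infty$ along a subsequence, with $\rho_\nu$ in a compact
subset of $\kappa_0(Z)$. We use the doubling argument familiar from blow-up
analysis. As long as possible, replace $\rho_\nu$ by a point within distance
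$h^{1/4}$ at which $U$ is more than twice as large. Since $U$ is moderate, this
stops after $O(\ell)$ steps. Then, for some $N$ and all $\rho$,
\[
  U(\rho)\le C\,U(\rho_\nu)\big(1+|\rho-\rho_\nu|/\sqrt h\big)^N .
\]
Hence $u/U(\rho_\nu)$, rescaled at $z_\nu=\kappa^{-1}(\rho_\nu)$, has a nonzero
limit point in $\mathcal S'$. If $[Tu]=O(h^M)$, this limit is annihilated by
$T_2$, which is impossible.

For (iii), put $Sv=c\,h^{-n}\int_Zv(z)e^{-\Phi(z)/h}k_z$, integrating with
respect to Lebesgue measure. We claim that, uniformly in $Z$ and in the
holomorphic function $v$,
\[
  [v-TSv](z)\le\tfrac12\sup_Z[v]\qquad
  \text{if } z\in Z,\ \operatorname{dist}(z,\d Z)\ge h^{1/3}.
\]
Otherwise normalize $\sup_Z[v]=1$ and rescale at points where the claim fails. By
Montel's theorem, $v$ has an entire limit point $v_2$ with
$|v_2|\le e^{\Phi_2}$. The decay of $\langle k_{z'},k_z\rangle$ allows dominated
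convergence, so the left side tends to $|1-c\lambda|\,|v_2(0)|\le1/4$. This
proves the claim. Now apply it repeatedly to the remainder, about $\ell^2$ times,
shrinking $Z$ by $h^{1/3}$ at each step. The sum of the functions $Sv$ is
moderate, and the last remainder is negligible.
\end{proof}

We shall use two theorems from complex analysis. Let $Z$ be a bounded convex open
set in $\C^d$, and let $\vartheta\not\equiv-\infty$ be plurisubharmonic on $Z$.
By H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}, every
$\bar\d$-closed $(0,1)$-form $\alpha$ in $L^2(e^{-\vartheta})$ equals $\bar\d g$
for some $g$ with
\[
   \int_Z|g|^2e^{-\vartheta}\le C\int_Z|\alpha|^2e^{-\vartheta}.
\]
By the Ohsawa--Takegoshi theorem \cite{OT}, if $\Lambda$ is a complex affine
subspace, every holomorphic $f$ in $L^2(Z\cap\Lambda,e^{-\vartheta})$ has a
holomorphic extension $F$ with
\[
   \int_Z|F|^2e^{-\vartheta}\le C\int_{Z\cap\Lambda}|f|^2e^{-\vartheta}.
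\]
In both cases $C$ does not depend on $\vartheta$ or $\Lambda$.

\begin{lemma}\label{division}
Let $Z\subset B$ be convex and open, and let $Z'\Subset Z$. Let $\Theta$ be a
sequence of plurisubharmonic functions on $Z$ with uniformly bounded gradients.
Let $w_0\in\C^{n-1}$ and $A>0$ be sequences such that
$A\le e^{\Theta(\zeta,w_0)/h}$ whenever $(\zeta,w_0)\in Z$. Then there are
holomorphic functions $U$ and $f_j$ on $Z'$, bounded by $h^{-C}e^{\Theta/h}$,
such that
\[
   U(\cdot,w_0)=A,\qquad \d_\zeta U=\sum_j(w_j-w_{0j})f_j .
\]
\end{lemma}
\begin{proof}
Extend the constant $A$ from the line $w=w_0$ by the Ohsawa--Takegoshi theorem,
with $\vartheta=2\Theta/h$. Then $f=\d_\zeta U$ vanishes on this line. By
induction on the dimension, the restriction of $f$ to $w_1=w_{01}$ has the form
$\sum_{j\ge2}(w_j-w_{0j})f_j$. Extend these $f_j$, subtract the sum from $f$, and
divide by $w_1-w_{01}$. By the maximum principle on discs of radius $2h$, the
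division costs a factor $C/h$. The domain has to be shrunk only finitely many
times.
\end{proof}

\begin{lemma}\label{test}
Let $z_0$ be the point of the valley over $(t_0,w_0)$. Assume that
$\Psi_t=o(\sqrt h)$ and $\limsup\Psi_{tt}\le0$ at this point. Let $t_1<t_0<t_2$
with $|t_j-t_0|/\sqrt h\to\infty$, and let $\gamma$ be the arc of the valley over
$[t_1,t_2]\times\{w_0\}$. Then there is $f\in\HH(B)$ with
\[
  [f](z)\le e^{-c|z-z_0|^2/h},\qquad
  \Big|\int_\gamma f\,d\zeta\Big|\ge c\sqrt h\,e^{\Phi(z_0)/h}.
\]
\end{lemma}
\begin{proof}
Let $f=e^{H/h}$, where
\[
  H(z)=\Phi(z_0)+2\Phi_z(z_0)\cdot(z-z_0)+(z-z_0)\cdot\Phi_{zz}(z_0)(z-z_0).
\]
The first estimate follows from Taylor's formula and strict plurisubharmonicity.
On the line $w=w_0$ we have
\[
  H=\Phi(z_0)+\Psi_t\,(\zeta-\zeta_0)-\beta(\zeta-\zeta_0)^2,\qquad
  4\beta=\Phi_{ss}(1-i\sigma_t)^2-\Psi_{tt}.
\]
Since $|\sigma_t|\le1/10$, we have
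$\Re\beta(\zeta-\zeta_0)^2\ge c|\zeta-\zeta_0|^2$ on $\gamma$. Substituting
$t=t_0+\sqrt h\,\tau$, we find that the integral equals
$e^{\Phi(z_0)/h}\sqrt{\pi h/\beta}\,(1+o(1))$.
\end{proof}

\section{Solvability}

For each $w$, choose a point $(m(w),w)$ of the valley at which $\psi_*(w)$ is
attained. For $(\zeta,w)\in\overline B_r$, the \emph{ascending path} from $m(w)$
to $\zeta$ follows the valley until $t=\Re\zeta$ and then runs vertically.
Condition ($\Psi$1) and convexity in $s$ imply that $\Phi(\cdot,w)$ never falls
by more than $Ch\ell$ between an earlier and a later point of this path.

\begin{prop}\label{suff}
Assume ($\Psi$1) and ($\Psi$2) with radius $r$. There is $C$ such that, if $f$ is
holomorphic near $\overline B_r$ and $[f]\le1$, then $\d_\zeta v=f$ has a
holomorphic solution with $[v]\le h^{-C}$ on $B_{3r/4}$.
\end{prop}
\begin{proof}
Take a partition of unity $\chi_k$ on $|w|\le r$ with bounded overlap and
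$|d\chi_k|\le C/h$, supported in balls of radius $h$ with centers $w^k$,
$|w^k|\le r$. Put
\begin{equation}\label{If}
   If(\zeta,w)=\sum_k\chi_k(w)\int_{m(w^k)}^{\zeta}f(\zeta',w)\,d\zeta'.
\end{equation}
Then $\d_\zeta If=f$. Integrating along the ascending paths which belong to
$w^k$, we see that $[If]$ and $[\alpha]$ are at most $h^{-C}$, where
$\alpha=\bar\d If$. The form $\alpha$ contains no $d\bar\zeta$, and it does not
depend on $\zeta$ because $\sum\bar\d\chi_k=0$. Evaluating it at $\zeta=m(w)$
gives $|\alpha|\le h^{-C-\psi_*}$.

By ($\Psi$2) and H\"ormander's theorem with $\vartheta=2\ell\phi$, there is a
function $g(w)$ with $\bar\d g=\alpha$ and $\|h^{\psi_*}g\|_{L^2}\le h^{-C}$.
Since $h^{-\psi_*}\le e^{\Phi/h}$ on $B_r$, the function $v=If-g$ has the
required properties.
\end{proof}

For the converse, an approximate form of solvability is enough. We say that
(S$_R$) holds if for all open sets $Z'\Subset Z\subset B_R$, all $f\in\HH(Z)$ and
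all $M$, there is $v\in\HH(Z)$ with
\[
   [\d_\zeta v-f]=O(h^M)\quad\text{on }Z'.
\]

\begin{prop}\label{nec}
(S$_{4r}$) implies ($\Psi$1) with radius $3r$ and ($\Psi$2) with radius $r$.
\end{prop}
\begin{proof}
Suppose that ($\Psi$1) fails. Along a subsequence there are $w_0$ and
$t_1<t_0<t_2$ such that
\[
   \psi(t_0,w_0)-\max_{j=1,2}\psi(t_j,w_0)\to\infty .
\]
We may take $t_0$ to be a maximum point on $[t_1,t_2]$. Then $\Psi_t=0$ and
$\Psi_{tt}\le0$ there, and $|t_j-t_0|^2/h\to\infty$ by Taylor's formula. Let $f$
be given by Lemma \ref{test}, and let $v$ be given by (S$_{4r}$) with $M=1$. The
values of $v$ at the ends of $\gamma$ are negligible compared with
$e^{\Phi(z_0)/h}$. Hence $\int_\gamma f\,d\zeta=O(h)e^{\Phi(z_0)/h}$, a
contradiction. So ($\Psi$1) holds on $K_{3r}$ with some constant $C_0\ge0$.

To prove ($\Psi$2), we divide the ball $|w|<r$ into three parts. Let $O_\pm$ be
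the open set of all $w$ such that $\psi(t,w)<\psi_*(w)-C_0$ for some $t$ with
$r\le\pm t\le3r$. By ($\Psi$1) the two sets are disjoint, and
\begin{equation}\label{ends}
   \psi_*\le\psi(\pm r,\cdot)\le\psi_*+C_0\quad\text{on }O_\pm .
\end{equation}
Let $F$ be the rest of the ball, and put $M=2C_0+7$. For $w_0\in F$, apply Lemma
\ref{division} with $Z=B_{3r}$, $\Theta=\Phi+C_0h\ell$ and $A=h^{-\psi_*(w_0)}$.
Solve $\d_\zeta v_j=f_j$ approximately by (S$_{4r}$), and put
\begin{equation}\label{null}
   g_{w_0}=U-\sum_j(w_j-w_{0j})v_j .
\end{equation}
On $B_{2r}$ we obtain
\[
  g_{w_0}(\cdot,w_0)=h^{-\psi_*(w_0)},\qquad [g_{w_0}]\le h^{-N},\qquad
  [\d_\zeta g_{w_0}]\le h^M .
\]
One exponent $N$ serves for all $w_0\in F$. Otherwise we could apply the
construction to a sequence of points for which the least possible $N$ tends to
infinity.

These functions still depend slightly on $\zeta$, so we glue them. For
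$w_0\in F$, $|w'|<r$ and $|w-w'|<h$ put
\[
  G_{w_0,w'}(w)=\frac1\ell\Big(\log|g_{w_0}(m(w'),w)|+|w|^2-|w-w'|^2\Big)+C_0+1 .
\]
This function is plurisubharmonic and at most $\psi_*+N+C_0+2$. Moreover
$G_{w_0,w_0}(w_0)\ge\psi_*(w_0)+C_0+1$. Let $\phi$ be the supremum of all
$G_{w_0,w'}$ and of the functions $\psi(\pm r,\cdot)|_{O_\pm}$, each taken where
it is defined. Then $\psi_*\le\phi\le\psi_*+C$. It remains to show that, near
each point $w^*$, the function $\phi$ is a supremum of plurisubharmonic functions
with a common domain. Its upper semicontinuous regularization will then prove
($\Psi$2).

Suppose that $G_{w_0,w'}(w)\ge\psi_*(w)-1$. Then
$|g_{w_0}(m(w'),w)|\ge h^{C_0+3-\psi_*(w)}$. Integration along the ascending path
from $m(w)$ to $m(w')$ gives
\[
  |g_{w_0}(m(w'),w)-g_{w_0}(m(w),w)|\le h^{M-C_0-1-\psi_*(w)} .
\]
The relative error is at most $h^3$, so
\[
  G_{w_0,w}(w)\ge G_{w_0,w'}(w)+\big(|w-w'|^2-2h^3\big)/\ell .
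\]
Therefore the terms with $|w-w'|\ge h/2$ do not contribute to $\phi(w)$. On the
ball $|w-w^*|<h/4$ we may thus keep only the terms with $|w'-w^*|<3h/4$, and
these are defined on the whole ball. If $w^*\in O_\pm$, the term
$\psi(\pm r,\cdot)$ is defined near $w^*$ as well. If $w^*\in F$, it is dominated
near $w^*$ by $G_{w^*,w^*}$, because of (\ref{ends}), and can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Under ($\Psi$1) and ($\Psi$2), Propositions \ref{suff} and \ref{normal} give
solvability with $V=\kappa_0(B_{r/2})$. Conversely, by Proposition \ref{normal},
solvability implies (S$_R$) for all small $R$, even with negligible errors. Now
apply Proposition \ref{nec}.
\end{proof}

Together with Remark \ref{back}, this gives an obstruction to the solvability
property studied in \cite[Section 7]{HO}.

\begin{cor}
If $Pu=f$ has a solution $u\in\G(\Omega)$ for every compactly supported
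$f\in\G(\Omega)$, then ($\Psi$1) and ($\Psi$2) hold in every characteristic
window.
\end{cor}

\section{Microlocal regularity}

\begin{lemma}\label{dual}
Let $P^*$ be hypoelliptic in the window. Then (S$_R$) holds for small $R$. If
$[f]$ is negligible outside every neighborhood of a point $z_\infty\in Z'$, then
$v$ can be chosen so that $[v]$ is negligible outside a given neighborhood of
$z_\infty$.
\end{lemma}
\begin{proof}
Let $V$ be a neighborhood of $0$ in which $\PP^*$ is hypoelliptic. Let
$\theta_1,\theta\in C_c^\infty(V)$, with $\theta=1$ near $\supp\theta_1$. By
Proposition \ref{normal} it suffices to find, for every moderate $f\in L^2$ and
every $M$, a moderate $v$ such that
\[
   \|\PP\Op(\theta)v-\Op(\theta_1)f\|\le h^M .
\]
If there is none, then along a subsequence this inequality fails for all $v$ with
$\|v\|\le h^{-N_\nu}$, where $N_\nu\to\infty$. The Hahn--Banach theorem gives
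unit vectors $u$ such that
\[
  |\langle\Op(\theta_1)f,u\rangle|\ge h^M+h^{-N_\nu}\|\Op(\theta)^*\PP^*u\| .
\]
The left side is moderate, so $\PP^*u$ is negligible near $\supp\theta_1$. Then
so is $u$, and the left side is negligible. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Necessity.} By Lemma \ref{dual} and Proposition \ref{nec}, conditions
($\Psi$1) and ($\Psi$2) hold for all small radii.

Suppose that (Q1) fails for a small radius. Along a subsequence,
$\Psi(\cdot,w_0)$ then has oscillation $O(h\ell)$ on an interval $[t_1,t_2]$ of
fixed length. Its third derivative is bounded, so interpolation gives
$\Psi_t=O((h\ell)^{2/3})$ and $\Psi_{tt}\to0$ at the midpoint. We may assume that
the point $z_0$ of the valley over the midpoint converges. Take $f$ from Lemma
\ref{test}. By Lemma \ref{dual} there is $v$ with $[\d_\zeta v-f]=O(h)$ and with
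$[v]$ negligible at the ends of $\gamma$. Again
$\int_\gamma f\,d\zeta=O(h)e^{\Phi(z_0)/h}$, a contradiction.

For (Q2), fix $\delta$ and $M$. If no $C$ existed, this would be witnessed by a
convergent subsequence of minimum points. So it suffices to treat such a
sequence $(t_0,w_0)\in K_{r/2}$. Let $z_0\to z_\infty$ be the corresponding
points of the valley. By (Q1), $\psi(\cdot,w_0)-\psi_*(w_0)$ takes values tending
to infinity on either side of $t_0$, within any fixed distance. By ($\Psi$1) with
radius $3r$, it tends to infinity uniformly on $[-3r,3r]$ outside any fixed
neighborhood of $t_0$. Using also the convexity in $s$, we see that
\[
   \Theta(z)=\Phi(z)+h\ell\,\big(1-k|z-z_0|^2\big)
\]
is at least $\Phi(z_0)$ on the line $w=w_0$ in $B_{3r}$, for each fixed $k$ and
large $\nu$. Let $k=k_\nu\to\infty$ so slowly that this remains true and
$kh\ell\to0$. Then $\Theta$ is plurisubharmonic.

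Lemma \ref{division}, with $A=h^{-\psi_*(w_0)}$, now gives $U$ and $f_j$ such
that $[U]$ and $[f_j]$ are negligible outside every neighborhood of $z_\infty$.
Form (\ref{null}) with localized solutions $v_j$ from Lemma \ref{dual}, with
errors $O(h^{M'})$. Remove the error by Proposition \ref{suff} with radius $2r$.
We obtain a holomorphic function $g$ of $w$ alone, such that on $\overline B_r$
\begin{gather*}
  [g]\text{ is moderate},\qquad
  [g](z)\le h^{M'-C}\ \text{ for }|z-z_0|\ge\delta,\\
  g(w_0)=h^{-\psi_*(w_0)}\big(1+O(h^{M'-C})\big).
\end{gather*}
Here $C$ does not depend on $M'$. For large $M'$, the function
$\phi=\psi_*(w_0)+\ell^{-1}\log|g/g(w_0)|$ has the properties required in (Q2).

\emph{Sufficiency.} Let $u$ be moderate, and let $z_\infty\in B_{r/4}$ with
$\kappa_0(z_\infty)\notin\WF(\PP^*u)$. By compactness it is enough to prove that
$\langle u,e_\rho\rangle$ is negligible whenever $\rho\to\kappa_0(z_\infty)$
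along a subsequence. Write $D_j$ for the ball $|z-z_\infty|<j\delta$. Choose
$\delta$ so small that $D_7\subset B_{r/4}$ and $\kappa_0(D_7)$ does not meet
$\WF(\PP^*u)$. Let $f=(i\omega/h)Te_\rho$, so that $[f]$ is negligible outside
$D_1$. We refine the proof of Proposition \ref{suff}.

Along a piece of length $\delta$ of an ascending path, the increase of
$\Phi/h\ell$ tends to infinity. This follows from (Q1) and ($\Psi$1) in the
valley, and from convexity on the vertical part. Hence, in (\ref{If}), $[If]$ and
$[\alpha]$ are negligible outside $D_2$. In particular $h^{\psi_*}|\alpha|$ is
moderate, and it is negligible outside the set $E=\{w:(m(w),w)\in D_2\}$.

Given $M$, take the functions which (Q2) provides at the points $(m(w_0),w_0)$,
$w_0\in E$, together with $\phi_0-M$, where $\phi_0$ comes from ($\Psi$2). Let
$\phi$ be the upper semicontinuous regularization of their supremum. Then
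$\phi-\psi_*$ is bounded, and $\phi\ge\psi_*$ on $E$. With constants $C$ that do
not depend on $M$, we have
\[
  |\alpha|\le h^{-C-\phi},\qquad
  h^{-\phi(w)}\le h^{M-C}e^{\Phi(z)/h}\quad\text{for }z\notin D_5 .
\]
For the second estimate, note that if $z\notin D_5$, then either $(t,w)$ has
distance at least $\delta$ from the peak point, or $|s-\sigma(t,w)|\ge\delta$.

Solve $\bar\d g=\alpha$ with the weight $2\ell\phi$. Then $v=If-g$ belongs to
$\HH(B_{3r/4})$, satisfies $\d_\zeta v=f$, and has $[v]\le h^{M-C}$ outside
$D_6$. By Proposition \ref{normal}, there is a moderate $v_1$ such that
$\PP v_1-e_\rho$ is negligible in $\kappa_0(D_7)$ and $v_1=O(h^{M-C})$ in
$\kappa_0(D_7\setminus\overline D_6)$. Let $v_2=\Op(\theta)v_1$, where
$\theta\in C_c^\infty(\kappa_0(D_7))$ equals $1$ near
$\kappa_0(\overline D_6)$. Then $\|\PP v_2-e_\rho\|=O(h^{M-C})$, and so
\[
   \langle u,e_\rho\rangle=\langle\PP^*u,v_2\rangle+O(h^{M-C})\|u\| .
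\]
The first term on the right is negligible, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
If $P^*$ is hypoelliptic, then $P$ is solvable by (b) and (a). So the second
statement implies the first.

Assume the first statement, and let $r$ be small. We claim that, for
$0<\delta\le r/2$,
\begin{equation}\label{nomin}
  \psi(t_0,w_0)-\min_{|t-t_0|\le\delta}\psi(t,w_0)\to\infty
  \quad\text{uniformly on }K_{2r}.
\end{equation}
Otherwise the left side is at most $C$ along a subsequence on which the
corresponding points $z_0$ of the valley converge, say to $z_\infty$. Apply Lemma
\ref{division} on a small ball around $z_\infty$, with $\Theta=\Phi+Ch\ell$ and
$A=e^{\Phi(z_0)/h}$. Form (\ref{null}), solving with negligible errors. We obtain
$g$ such that, near $z_\infty$, $[g]$ is moderate, $[\d_\zeta g]$ is negligible,
and $[g](z_0)=1$. By Proposition \ref{normal} this contradicts hypoellipticity.

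Now (\ref{nomin}) implies (Q1). It also shows that the minimum of $\psi(\cdot,w)$
over $[-2r,2r]$ is not attained in $|t|\le3r/2$. It is not attained on both sides
of this interval either, since by ($\Psi$1) the point $t_0=0$ would then violate
(\ref{nomin}). As the ball $|w|\le r$ is connected, the side is the same for all
$w$. Applying ($\Psi$1) with the minimum point as an endpoint gives (P).

Finally assume (P) and (Q1), say with the plus sign. Then ($\Psi$1) is clear,
($\Psi$2) holds with $\phi=\psi(-r,\cdot)$, and (Q2) is void. So $P^*$ is
hypoelliptic by (b). To treat $P$, let $v\in\HH(B)$, and let $[\d_\zeta v]$ be
negligible near $z_\infty\in B_{r/2}$. By ellipticity and (\ref{grad}), we may
assume that $z_\infty$ lies in the limit of the valleys. Fix a small $\delta$.
For $z$ near $z_\infty$, integrate $\d_\zeta v$ along the valley from $t-\delta$
to $t$, and then vertically to $z$. Along this path $\Phi/h\ell$ never falls by
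more than $C$, and its total increase tends to infinity. Hence $[v]$ is
negligible near $z_\infty$, and $P$ is hypoelliptic.
\end{proof}

\section{The characteristic set}

\begin{defn}
A characteristic window is \emph{singular} if there is no $r$ for which the
weight of $\bar p$ satisfies ($\Psi$1), ($\Psi$2), (Q1) and (Q2). We denote by
$\Char_{\rm sc}(P)$ the smallest closed cone in $T^*\Omega\setminus0$ which
contains the base points of all singular windows. The set $\Char_g(P)$ is defined
in the same way, using only windows of constant radius.
\end{defn}

\begin{thm}\label{charsc}
Let $P$ have coefficients in $\Ginf(\Omega)$ and be of principal type. For an
open cone $\Gamma$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\cap\Char_{\rm sc}(P)=\emptyset$;
\item[(ii)] if $u\in\G(\Omega)$ and $Pu$ is regular in a window over $\Gamma$,
then $u$ is regular in that window.
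\end{itemize}
In particular, $\WF_g(u)\subset\WF_g(Pu)\cup\Char_{\rm sc}(P)$ for all
$u\in\G(\Omega)$.
\end{thm}
\begin{proof}
Assume (i), and suppose that $Pu$ is regular in a window over $\Gamma$ while $u$
is not. Take a small neighborhood of $0$ in which $(Pu)^\sharp$ is negligible.
Along a subsequence it contains points $\rho=(y,\eta)$, converging to one of its
interior points, with $|\langle u^\sharp,e_\rho\rangle|\ge h^N$. The points
\begin{equation}\label{shift}
   (x_\nu+\varrho y,\ \xi_\nu+\varrho|\xi_\nu|\eta)
\end{equation}
form a fast covector over $\Gamma$. By Lemma \ref{adm}, a subsequence carries an
admissible window of radius at most $\varrho$. In this window $Pu$ is regular and
$u$ is not. By Theorem \ref{main}(b) the window is singular, contrary to (i).

Assume (ii), and consider an admissible window over $\Gamma$. For small fixed
$\rho$, the condition $\rho\notin\WF(u^\sharp)$ means that $u$ is regular in the
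window with centers (\ref{shift}) and radius $\varrho$. By Remark \ref{back}, $P$
is therefore hypoelliptic in the given window, which is then not singular.

The last assertion follows from Lemma \ref{windows}.
\end{proof}

In a window of constant radius, a \emph{ray} is a set on which $y$ is fixed and
$\xi_\infty+\varrho\eta$ runs through the positive multiples of a nonzero vector.

\begin{thm}\label{charg}
Let $P$ be uniformly of principal type. Then
\begin{equation}\label{incl}
   \WF_g(u)\subset\WF_g(Pu)\cup\Char_g(P)\qquad\text{for all }u\in\G(\Omega).
\end{equation}
Suppose that, in windows of constant radius, no limit symbol vanishes on a whole
ray. Then $\Char_g(P)$ is the smallest closed cone for which (\ref{incl}) holds.
\end{thm}
\begin{proof}
The inclusion follows from Lemma \ref{windows} and Theorem \ref{main}(b).

Consider a singular window of constant radius. By Theorem \ref{main}(b), there
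are a moderate $v$ and a point $\rho\in\WF(v)\setminus\WF(\PP v)$, as close to
$0$ as we please. Let $R$ be the ray through $\rho$. The restriction $p_0|_R$ is
a nonzero polynomial. Hence we can choose $\theta$, equal to $1$ near $\rho$,
whose support meets neither $\WF(\PP v)$ nor any zero of $p_0|_R$ other than
$\rho$. By ellipticity,
\[
   \WF(\PP\Op(\theta)v)\subset\supp d\theta\cap p_0^{-1}(0),
\]
and this set does not meet $R$. Remark \ref{back} gives $u\in\G(\Omega)$ such
that the direction determined by $R$ lies in $\WF_g(u)\setminus\WF_g(Pu)$. So
every closed cone for which (\ref{incl}) holds contains the base point of the
window.
\end{proof}

The hypotheses of Theorem \ref{charg} hold for the singular perturbations in
Example \ref{classes}. We end with a class for which the criterion can be read
off from real bicharacteristics.

\begin{thm}\label{diss}
Let $P$ be uniformly of principal type. Assume that in each characteristic window
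of constant radius $\d_\eta p_0(0)\ne0$, and that $\mu$ can be chosen so that
$\Im p\ge-Ch\ell$ in a real neighborhood of $0$. Then $P$ is
$\Ginf$-hypoelliptic if and only if, in each of these windows, there is a
neighborhood $V$ of $0$ such that for every $\delta>0$
\begin{equation}\label{gcc}
  \frac1{h\log(1/h)}\int_0^\delta\Im p(\gamma(\tau))\,d\tau\to\infty,
\end{equation}
uniformly over all null bicharacteristics $\gamma:[0,\delta]\to V$ of $\Re p$.
\end{thm}
\begin{proof}
Put $q=\Im p+Ch\ell\ge0$. Since $q$ has bounded second derivatives,
$|dq|\le C\sqrt q$ near $0$, and $\sqrt q$ is uniformly Lipschitz. In particular
$dp_0(0)$ is real, so we may take $\omega=1$. By (\ref{psit}), condition (P)
holds with the minus sign.

We show that (Q1) holds for some $r$ if and only if (\ref{gcc}) holds for some
$V$. The complex canonical transformation $(y,-\vphi_y)\mapsto(z,\vphi_z)$ takes
$p$ to the momentum dual to $\zeta$. Hence the Hamilton field satisfies
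$H_p\zeta=1$ and $H_pw=0$. In the coordinates $(t,w)$ on $\Re p=0$, this gives
\[
   H_{\Re p}=\d_t+O(|dq|)=\d_t+O(\sqrt q).
\]
Let $\gamma_1,\gamma_2$ be integral curves of $H_{\Re p}$ and $\d_t$ on
$[0,\delta]$ with the same initial point. By Gronwall's inequality, their
distance is at most $C\int\sqrt{q(\gamma_j)}$, for either value of $j$. Since
$\sqrt q$ is Lipschitz, each of the integrals $\int q(\gamma_1)$ and
$\int q(\gamma_2)$ is bounded by a constant times the other. In view of
(\ref{psit}), this proves the equivalence.

If (\ref{gcc}) holds in all windows, then $\Char_g(P)$ is empty by Theorem
\ref{main}(c). So $P$ is $\Ginf$-hypoelliptic by (\ref{incl}).

If (\ref{gcc}) fails in some window, take $r$ small. Along a subsequence,
$\psi(\cdot,w_0)$ has bounded oscillation on a fixed interval $[t_1,t_2]$, and
$w_0$ converges. Let $g(w)=e^{H(w)/h}$, where $H$ is formed from
$\Psi(t_2,\cdot)$ at $w_0$ as in Lemma \ref{test}. For $t_1<t<t_2$, condition (P)
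gives
\[
   [g]\le h^{-C}\exp\big(-c\,(|w-w_0|^2+|s-\sigma(t,w)|^2)/h\big),
\]
while $[g]\ge h^C$ on the arc of the valley over $[t_1,t_2]\times\{w_0\}$. By
Proposition \ref{normal}, $g$ corresponds to a microlocal solution of $\PP v=0$
whose wave front set is the image of the limit arc. On this arc $q\to0$, so it is
a bicharacteristic of $\Re p_0$. Its projection to $y$ is injective, because
$\d_\eta p_0(0)\ne0$. Cut off $v$ near the midpoint of the arc and apply Remark
\ref{back}. We obtain $u\in\G(\Omega)$ such that $Pu$ belongs to $\Ginf$ near the
projection of the midpoint, while $u$ does not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Demailly} J.-P. Demailly. Regularization of closed positive currents and
intersection theory. {\em J. Algebraic Geom.}, 1:361--409, 1992.

\bibitem{Dencker} N. Dencker. The resolution of the Nirenberg--Treves conjecture.
{\em Ann. of Math.}, 163:405--444, 2006.

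\bibitem{DSZ} N. Dencker, J. Sj\"ostrand, and M. Zworski. Pseudospectra of
semiclassical (pseudo-)differential operators. {\em Comm. Pure Appl. Math.},
57:384--415, 2004.

\bibitem{Folland} G. B. Folland. {\em Harmonic Analysis in Phase Space}.
Princeton University Press, 1989.

\bibitem{Garetto06} C. Garetto. Closed graph and open mapping theorems for
topological $\widetilde{\C}$-modules and applications. arXiv:math/0608087.

\bibitem{Garetto07} C. Garetto. Fundamental solutions in the Colombeau framework:
applications to solvability and regularity theory. arXiv:math/0701344.

\bibitem{Garetto09} C. Garetto. Sufficient conditions of local solvability for
partial differential operators on spaces of Colombeau type. {\em Electron. J.
Differential Equations}, 2009(116):1--43, 2009.

\bibitem{GGO} C. Garetto, T. Gramchev, and M. Oberguggenberger.
Pseudodifferential operators with generalized symbols and regularity theory.
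{\em Electron. J. Differential Equations}, 2005(116):1--43, 2005.

\bibitem{GH} C. Garetto and G. H\"ormann. Microlocal analysis of generalized
functions: pseudodifferential techniques and propagation of singularities.
{\em Proc. Edinb. Math. Soc.}, 48:603--629, 2005.

\bibitem{HZ} M. Hitrik and M. Zworski. Classically forbidden regions in the
chiral model of twisted bilayer graphene. With an appendix by Z. Tao and
M. Zworski. arXiv:2310.19140.

\bibitem{Hormander} L. H\"ormander. {\em An Introduction to Complex Analysis in
Several Variables}. North-Holland, third edition, 1990.

\bibitem{HO} G. H\"ormann and M. Oberguggenberger. Elliptic regularity and
solvability for partial differential equations with Colombeau coefficients.
{\em Electron. J. Differential Equations}, 2004(14):1--30, 2004.

\bibitem{HOP} G. H\"ormann, M. Oberguggenberger, and S. Pilipovi\'c. Microlocal
hypoellipticity of linear partial differential operators with generalized
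functions as coefficients. {\em Trans. Amer. Math. Soc.}, 358:3363--3383, 2006.

\bibitem{NT} L. Nirenberg and F. Treves. On local solvability of linear partial
differential equations, I, II. {\em Comm. Pure Appl. Math.}, 23:1--38, 459--509,
1970.

\bibitem{OT} T. Ohsawa and K. Takegoshi. On the extension of $L^2$ holomorphic
functions. {\em Math. Z.}, 195:197--204, 1987.

\bibitem{Sj82} J. Sj\"ostrand. Singularit\'es analytiques microlocales.
{\em Ast\'erisque}, 95:1--166, 1982.

\bibitem{Sj09} J. Sj\"ostrand. Resolvent estimates for non-self-adjoint operators
via semi-groups. arXiv:0906.0094.

\bibitem{Suzuki} H. Suzuki. On the global existence of holomorphic solutions of
the equation $\d u/\d x_1=f$. {\em Sci. Rep. Tokyo Kyoiku Daigaku Sect. A},
11:253--258, 1972.

\bibitem{Trepreau82} J.-M. Tr\'epreau. Sur la r\'esolubilit\'e microlocale des
op\'erateurs de type principal. {\em Journ\'ees \'Equations aux d\'eriv\'ees
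partielles}, Conf. no.~22, 1982.

\bibitem{Trepreau84} J.-M. Tr\'epreau. Sur l'hypoellipticit\'e analytique
microlocale des op\'erateurs de type principal. {\em Comm. Partial Differential
Equations}, 9:1119--1146, 1984.

\bibitem{Treves} F. Treves. Hypoelliptic partial differential equations of
principal type. Sufficient conditions and necessary conditions. {\em Comm. Pure
Appl. Math.}, 24:631--670, 1971.

\bibitem{Vernaeve} H. Vernaeve. Microlocal analysis in generalized function
algebras based on generalized points and generalized directions.
arXiv:1510.00626.

\bibitem{Zworski} M. Zworski. {\em Semiclassical Analysis}. American Mathematical
Society, 2012.

\end{thebibliography}

\end{document}
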